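\documentclass[a4paper,11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\bF}{\mathbb F}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bv}{\bar v}\newcommand{\bw}{\bar w}\newcommand{\eps}{\varepsilon}
\newcommand{\Qp}{\overline{\bQ}_p}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\cor}{cor}\DeclareMathOperator{\Gal}{Gal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\title{On the Galois cochain algebra of a global field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopkins and Wickelgren asked whether the cochain algebra of an absolute Galois group is formal. We settle this for all global fields and all primes $p$ different from the characteristic: the algebra is never formal, and not even $A_3$-formal. Our main result is that it determines the maximal pro-$p$ Galois group among all pro-$p$ groups. The proof has two steps. A local-global argument shows that every outer derivation of the completed group algebra comes from a character. These derivations then locate the group inside its group algebra.
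\end{abstract}

\section{Introduction}

The aim of this paper is to find out how much the differential graded algebra $C(G_K)=C^\bullet(G_K,\bF_p)$ of continuous cochains knows about a global field $K$. Hopkins and Wickelgren proved that triple Massey products of global fields vanish for $p=2$, and asked whether Galois cochain algebras are \emph{formal}, that is, quasi-isomorphic to their cohomology rings \cite{HW}. A formal cochain algebra would know very little. For instance, the number fields of a given degree have only finitely many Witt rings \cite{Ca}, hence only finitely many cohomology rings modulo $2$.

Real projective groups are formal \cite{PQ1}. On the other hand, formality fails for certain local fields \cite{Po}, for $\bQ$ at $p=2$ by an example of Harpaz and Wittenberg (\cite{GMT} Appendix), and for every $p$ over suitable fields containing all roots of unity \cite{MS}. Over number fields the usual obstructions are scarce. Every defined Massey product of characters contains zero \cite{HaW}, and the strong form of this property holds if $\mu_p\not\subseteq K$ \cite{MMRT}. For odd $p$, most Demushkin groups satisfy the first approximation to formality, called $A_3$-formality \cite{PQ2}; the definition is recalled in Section \ref{sec:cochains}.

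Our arguments apply to the following fields, which include all global fields:
\begin{itemize}
\item[$(*)$] $K$ is infinite and finitely generated, or it is a function field in at least two variables over the algebraic closure of a prime field; and $p\neq\operatorname{char}K$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $K$ satisfy $(*)$.
\begin{itemize}
\item[(i)] $C(G_K)$ is not $A_3$-formal. In particular, it is not formal.
\item[(ii)] Let $H$ be any profinite group. If $C(H)$ and $C(G_K)$ are quasi-isomorphic differential graded algebras, then $H(p)\cong G_K(p)$.
\end{itemize}
\end{thm}

Part (i) has a short proof, and most of the work goes into (ii). Only the associative product of cochains is given there, without Steenrod operations or an $E_\infty$-structure. This product recovers the completed group algebra of $H(p)$, but not its comultiplication. So we face the modular isomorphism problem, which has a negative answer already for finite $2$-groups \cite{GMR}. For our groups it has a positive answer in a strong form, analogous to the theorem of Roggenkamp and Scott on group rings of finite $p$-groups over $\bZ_p$ \cite{RS}.

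\begin{thm}\label{thm:bases}
Let $K$ satisfy $(*)$ and let $P$ be a pro-$p$ group. Every isomorphism of topological algebras $\bF_p[[P]]\to\bF_p[[G_K(p)]]$ is induced by a group isomorphism $P\to G_K(p)$, followed by conjugation with a unit.
\end{thm}

To pass from the group to the field one needs a pro-$p$ anabelian theorem. For number fields we use the following hypothesis.
\begin{itemize}
\item[$(\mathrm{AI})_p$] If $\alpha_1,\dots,\alpha_n\in\overline\bQ\subseteq\Qp$ are multiplicatively independent $p$-adic units, then their $p$-adic logarithms are algebraically independent over $\bQ$.
\end{itemize}
A proof of $(\mathrm{AI})_p$ has been announced by OpenAI (see \cite{PA} Section 3). We keep it as an assumption. It enters only in part (b) of the next statement.

\begin{coro}\label{cor:fields}
Let $K,K'$ satisfy $(*)$ and let $C(G_K)$ and $C(G_{K'})$ be quasi-isomorphic.
\begin{itemize}
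\item[(a)] If $K$ and $K'$ are function fields over algebraic closures of finite fields, then their perfect closures are isomorphic.
\item[(b)] Assume $(\mathrm{AI})_p$. If $K$ and $K'$ are number fields, and $p=2$ or $K$ is not totally real, then $K\cong K'$.
\end{itemize}
\end{coro}

For totally real $K$ and odd $p$ we recover the group, but we do not know whether the group determines the field.

Here is the idea beh Theorem \ref{thm:bases}. A character $a$ of a group $G$ defines a derivation $g\mapsto a(g)g$ of the group algebra, whose kernel is the group algebra of $\ker a$. (The link between such diagonalizable derivations and fundamental groups is familiar for finite dimensional algebras, see \cite{BR}.) In general there are many other outer derivations. For $G=G_K(p)$ there are none, because a small decomposition group acts freely by conjugation outside a neighbourhood of $1$. Thus the algebra knows the subalgebras belonging to subgroups of index $p$ up to conjugation, and the argument can be repeated inside them.

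\subsection*{Notation}

We write $G_K$ for the absolute Galois group of $K$, and $K(p)$ for the maximal pro-$p$ extension of $K$. The maximal pro-$p$ quotient of $H$ is $H(p)$. Cohomology has coefficients in $\bF_p$ unless others are shown. A \emph{prime} of $K$ is a discrete valuation of rank one or, for number fields, also an archimedean place. We write $K_v$ for the henselization, or the completion if $v$ is archimedean. An extension $\bv$ of $v$ to $K(p)$ has decomposition and inertia groups $D_{\bv}\supseteq I_{\bv}$ in $G_K(p)$.

Put $k=\overline{\bF}_p$, with the discrete topology. For a profinite set $Y=\varprojlim Y_j$ let $k[[Y]]=\varprojlim k[Y_j]$ be the space of $k$-valued measures on $Y$. For a pro-$p$ group $G$, the algebra $\Lambda(G)=k[[G]]$ is local, with augmentation $\eps$. Cocycles and derivations are continuous. We use without comment that a filtered inverse limit of non-empty finite dimensional affine spaces over $k$ is non-empty.

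\subsection*{An outline of the paper}

Section \ref{sec:cochains} contains two facts on cochain algebras, and Section \ref{sec:dec} the required properties of decomposition groups. Theorem \ref{thm:bases} is proved in Section \ref{sec:rigid}. Theorem \ref{thm:main} and Corollary \ref{cor:fields} follow in Section \ref{sec:proofs}.

\section{Cochain algebras}\label{sec:cochains}

We use Kadeishvili's theorem (see \cite{Ke} Section 3.3). The cohomology of a differential graded algebra $C$ over a field carries an $A_\infty$-structure $(m_n)_{n\ge2}$, where $m_2$ is the usual product, together with an $A_\infty$-quasi-isomorphism $(f_n)_{n\geq 1}$ to $C$ inducing the identity on cohomology. The degrees of $m_n$ and $f_n$ are $2-n$ and $1-n$. Up to $A_\infty$-isomorphism, this \emph{minimal model} depends only on the quasi-isomorphism class of $C$. One calls $C$ \emph{$A_3$-formal} if it has a minimal model with $m_3=0$. Formal algebras are $A_3$-formal.

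\begin{lm}\label{lm:A3}
Suppose $C(H)$ is $A_3$-formal. Then one can attach to each pair $a,b\in H^1(H)$ with $ab=0$ in $H^2(H)$ a cochain $u_{a,b}$ with $du_{a,b}=a\cup b$, in such a way that
\[ u_{a,b}\cup c+a\cup u_{b,c} \]
is a coboundary whenever $ab=bc=0$.
\end{lm}

\begin{proof}
Up to a universal sign, take $u_{a,b}=f_2(a,b)$ for a minimal model with $m_3=0$. The two assertions are the identities of an $A_\infty$-morphism in two and in three arguments.
\end{proof}

This is stronger than the vanishing of triple Massey products, since $u_{a,b}$ may not depend on $c$. The next lemma is a standard form of bar-cobar duality (compare \cite{Po}).

\begin{lm}\label{lm:bar}
The quasi-isomorphism class of $C(H)$ determines the topological algebra $\bF_p[[H(p)]]$.
\end{lm}

\begin{proof}
For degree reasons, the part of positive degree of a minimal model is stable under all $m_n$ and under all $A_\infty$-isomorphisms. Its bar construction is therefore an invariant of the quasi-isomorphism class. Hence so is the coalgebra $H^0(B\,C^{>0}(H))$.

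We compute it with normalized cochains. If $J$ is the augmentation ideal of $\bF_p[[H]]$, then $C^1$ is the continuous dual of $J$, and $C^2=C^1\otimes C^1$. The degree zero part of the bar construction is the tensor coalgebra on $C^1$. With suitable signs, its cocycles are the annihilator of the ideal generated by the elements $x\otimes y-xy$ for $x,y\in J$. So they form the coalgebra of continuous linear forms on $\bF_p[[H]]$ which kill a power of $J$. These are exactly the locally constant functions on $H(p)$. Now dualize.
\end{proof}

\section{Decomposition groups}\label{sec:dec}

In this section $K$ satisfies $(*)$ and $G=G_K(p)$. Finite extensions of $K$ satisfy $(*)$ as well. Since $K$ is countable and Hilbertian, $G$ is countably based and infinite. The first lemma is classical; part (iii) goes back to F.\,K.~Schmidt.

\begin{lm}\label{lm:approx}\mbox{}
\begin{itemize}
\item[(i)] For a finite set $T$ of primes, $H^1(G_K)\to\prod_{v\in T}H^1(G_{K_v})$ is surjective.
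\item[(ii)] $D_{\bv}\cong G_{K_v}(p)$.
\item[(iii)] If $y\in G\smallsetminus D_{\bv}$, then $D_{\bv}\cap yD_{\bv}y^{-1}=1$.
\end{itemize}
\end{lm}

\begin{proof}
(i): Over $K(\mu_p)$ this is Kummer theory and weak approximation. Take invariants under $\Gal(K(\mu_p)/K)$, whose order is prime to $p$.

(ii): By (i) for the finite subextensions of $K(p)$, the field $K(p)K_v$ has no cyclic extension of degree $p$.

(iii): Put $\bw=y\bv$ and suppose $\Delta=D_{\bv}\cap D_{\bw}\ne1$. The primes $\bv\neq\bw$ are fixed by $\Delta$. So for a sufficiently small open subgroup $U\supseteq\Delta$ they induce different primes of the fixed field of $U$, and some $a\in H^1(U)$ is non-zero on $\Delta$. By (i), there is a character of $U$ which equals $a$ on $U\cap D_{\bv}$ and vanishes on $U\cap D_{\bw}$. Restriction to $\Delta$ gives a contradiction.
\end{proof}

Call $\bv$ \emph{good} if $v$ is non-archimedean, its residue field $\kappa$ has characteristic $\neq p$ and contains $\mu_p$, and $G_\kappa(p)$ is infinite. In this case $I_{\bv}\cong\bZ_p$ and $D_{\bv}/I_{\bv}\cong G_\kappa(p)$.

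\begin{lm}\label{lm:cheb}
Let $U\subseteq G$ be open and $0\ne a\in H^1(U)$. There is a good prime $\bv$ such that $D_{\bv}\subseteq U$, $a(I_{\bv})=0$ and $a(D_{\bv})\ne0$. In particular, every open subgroup contains the decomposition group of a good prime.
\end{lm}

\begin{proof}
Let $K_1/K$ be a finite Galois extension containing $\mu_p$ and the fixed field of $\ker a$. Choose $g\in\Gal(K_1/K)$ which is trivial on the fixed field of $U$ and has $a(g)\ne0$. Replacing $g$ by $g^{p-1}$, we may assume that it fixes $\mu_p$. It is enough to find a prime of $K_1$, unramified over $K$ and with decomposition group $\langle g\rangle$, such that the residue field of its restriction to $K$ is finite or Hilbertian of characteristic $\ne p$. For global fields this is Chebotarev's theorem.

Otherwise, a separating transcendence basis makes $K$ finite and separable over $k_0(x)$ with $k_0$ Hilbertian. Let $K_2$ be the fixed field of $g$ and write $K_2=K(t)$. Replacing $t$ by $t+x$ if necessary, we have $dt\ne0$ in $\Omega_{K_2/k_0}$. So $K_1/k_0(t)$ is finite and separable. Choose finite \'etale maps $X_1\to X_2\to X$ of smooth affine $k_0$-curves with function fields $K_1,K_2,K$, such that $t$ defines a closed immersion $X_2\to X\times\mathbb A^1$. By Hilbert's irreducibility theorem, the fibre of $t$ on $X_1$ over a suitable $t_0\in k_0$ is a single closed point $Q_1$. Its image $Q_2\in X_2$ embeds in $X\times\{t_0\}$, so it has the same residue field as its image in $X$. Hence $Q_1$ has decomposition group $\langle g\rangle$ over $X$. The residue fields are finite over $k_0$, thus Hilbertian.
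\end{proof}

\section{Rigidity of the group algebra}\label{sec:rigid}

\subsection{Free actions}

\begin{lm}\label{lm:free}
Let an infinite pro-$p$ group $D$ act freely on a profinite set $Y$, and put $M=k[[Y]]$.
\begin{itemize}
\item[(i)] $M^D=0$.
\item[(ii)] If $D$ has a closed normal subgroup $I\cong\bZ_p$ of infinite index, then $H^1(D,M)=0$.
\end{itemize}
\end{lm}

\begin{proof}
(i): An open and closed set $W\subseteq Y$ is stable under an open subgroup $D_0$. Let $D_1\subseteq D_0$ be open of index $p$. The group $D_0/D_1$ acts freely on $W/D_1$, so $W$ is the disjoint union of $p$ translates of an open and closed set. An invariant $k$-valued measure therefore vanishes on $W$.

(ii): Let $\tau$ generate $I$. Passing to the limit over the finite quotients of $Y$, we get $M/(\tau-1)M=k[[Y/I]]$. Let $c$ be a cocycle and $g\in D$. As $D$ is pro-$p$, we have $g\tau g^{-1}=\tau^n$ with $n\in1+p\bZ_p$. Modulo $(\tau-1)M$,
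\[ c(\tau)\equiv c(\tau^n)=c(g\tau g^{-1})=(1-\tau^n)c(g)+g\,c(\tau)\equiv g\,c(\tau). \]
By (i) for the free action of $D/I$ on $Y/I$, it follows that $c(\tau)\in(\tau-1)M$. After subtracting a coboundary, $c$ vanishes on $I$. Then it takes values in $M^I$, which is zero by (i).
\end{proof}

\subsection{Derivations}

Consider the following property of a pro-$p$ group $G$.
\begin{itemize}
\item[(R)] The centre of $\Lambda(G)$ is $k$, and every $k$-derivation $\delta$ of $\Lambda(G)$ with $\eps\circ\delta=0$ is inner.
\end{itemize}

\begin{prop}\label{prop:R}
If $K$ satisfies $(*)$, then every open subgroup of $G_K(p)$ has property {\rm (R)}.
\end{prop}

\begin{proof}
Replacing $K$ by a finite extension, it suffices to treat $G=G_K(p)$. Let $G$ act on itself by conjugation. For an open normal subgroup $N$ put $Y=G\smallsetminus N$. Then $\Lambda(G)=\Lambda(N)\oplus k[[Y]]$ as a $G$-module. We claim that
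\begin{equation}\label{eq:vanish}
k[[Y]]^N=0\qquad\text{and}\qquad H^1(G,k[[Y]])=0.
\end{equation}
If $D_{\bv}\subseteq N$, then $D_{\bv}$ acts freely on $Y$. Indeed, by Lemma \ref{lm:approx}(iii) an element commuting with some $1\neq d\in D_{\bv}$ lies in $D_{\bv}$, hence not in $Y$. Lemmas \ref{lm:cheb} and \ref{lm:free}(i) now give the first equality.

Let $c\colon G\to k[[Y]]$ be a cocycle and $c_j$ its image in $k[Y_j]$, for a finite quotient $G$-set $Y_j$ of $Y$. For $y\in Y_j$ let $U_y$ be its stabilizer in $N$. The coefficient of $y$ in $c_j(g)$ defines a homomorphism $a_y\colon U_y\to k$. By Shapiro's lemma, $c_j|_N$ is a coboundary if all $a_y$ vanish. Suppose $a_y\neq0$. We apply Lemma \ref{lm:cheb} to its composite with a suitable linear form $k\to\bF_p$, and get a good prime with $D_{\bv}\subseteq U_y$ and $a_y(D_{\bv})\ne0$. But $c|_{D_{\bv}}$ is a coboundary by Lemma \ref{lm:free}(ii), and $D_{\bv}$ fixes $y$. So $a_y(D_{\bv})=0$, a contradiction.

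Thus every $c_j|_N$ is a coboundary, and so is $c|_N$. After subtracting a coboundary, $c$ vanishes on $N$ and has values in $k[[Y]]^N=0$. This proves \eqref{eq:vanish}.

By \eqref{eq:vanish}, a central element lies in $\bigcap_N\Lambda(N)=k$. Let $\delta$ be a derivation with $\eps\circ\delta=0$. Then $c(g)=\delta(g)g^{-1}$ is a cocycle with values in $\Lambda(G)$. Write $c=c'+c''$ with components in $\Lambda(N)$ and $k[[Y]]$. By \eqref{eq:vanish}, $c''$ is a coboundary. So $\eps\circ c''=0$ and hence $\eps\circ c'=0$. This says that $c'$ maps to zero in $k[G/N]$. Thus $c$ becomes a coboundary in every $k[G/N]$. Therefore $c(g)=z-gzg^{-1}$ for some $z\in\Lambda(G)$, and $\delta(x)=zx-xz$.
\end{proof}

\subsection{Conjugacy of group bases}

A \emph{group basis} of $\Lambda(G)$ is a pro-$p$ subgroup $P\subseteq\Lambda(G)^\times$ such that the induced map $\Lambda(P)\to\Lambda(G)$ is a topological isomorphism. Since the algebra is local, $\eps(P)=1$. For an open normal subgroup $N\subseteq G$ we have
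\[ \Lambda(G)=\bigoplus_{g\in G/N}g\Lambda(N). \]
We say that $P$ is \emph{$N$-homogeneous} if each of its elements lies in one of these summands. Conjugation by units of $\Lambda(N)$ preserves this property.

\begin{lm}\label{lm:step}
Let $N_1\subseteq N$ be open normal subgroups of a pro-$p$ group $G$ with $(N:N_1)=p$, and let $N$ have property {\rm (R)}. If $P$ is an $N$-homogeneous group basis, then $w^{-1}Pw$ is $N_1$-homogeneous for some $w\in\Lambda(N)$ with $\eps(w)=1$.
\end{lm}

\begin{proof}
Put $B=\Lambda(N)$. Sending an element of $P$ to the index of its summand is a continuous homomorphism $P\to G/N$. Let $M$ be its kernel. Comparing $\Lambda(P)=\bigoplus_{h\in P/M}h\Lambda(M)$ with the decomposition above, we see that $M$ is a group basis of $B$.

Choose $a\colon N\to\bF_p$ with kernel $N_1$, and let $\partial$ be the derivation of $B$ with $\partial(n)=a(n)n$ for $n\in N$. Then $\partial^p=\partial$, and the eigenspaces of $\partial$ are the spaces $n\Lambda(N_1)$. Since $N/N_1$ is central in $G/N_1$, conjugation by $G$ commutes with $\partial$.

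Put $\lambda=\eps\circ\partial$. Its restriction to $M$ is a homomorphism to $k$, so there is a derivation $\partial'$ of $B$ with $\partial'(m)=\lambda(m)m$ for $m\in M$. We have $\eps\circ\partial'=\eps\circ\partial$. By (R) there is $z\in B$ with $\partial'(x)=\partial(x)+zx-xz$.

\emph{The two derivations are conjugate.} The operator $\nabla(x)=\partial(x)+zx$ on $B$ satisfies
\begin{equation}\label{eq:leibniz}
\nabla(xy)=\nabla(x)y+x\partial(y)=\partial'(x)y+x\nabla(y).
\end{equation}
In characteristic $p$ the same identities hold for $\nabla^p,\partial^p,\partial'^p$. The first one shows that $\nabla^p-\nabla$ is left multiplication by some $\theta\in B$. The second one, with $y=1$, gives
\[ \partial'^p(x)-\partial'(x)=\theta x-x\theta . \]
Applying $\eps$ for $x=m\in M$ yields $\lambda(m)^p=\lambda(m)$. Hence $\partial'^p=\partial'$, so $\theta$ is central and $\theta\in k$. Adding to $z$ a root of $s^p-s=-\theta$ in $k$, we achieve $\nabla^p=\nabla$.

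Now $1$ is a finite sum of eigenvectors of $\nabla$, and one of them has non-zero augmentation. So there is an eigenvector $w$ with $\eps(w)=1$. Computing $\nabla$ of $xw=w(w^{-1}xw)$ in both ways by \eqref{eq:leibniz}, we find
\[ \partial(w^{-1}xw)=w^{-1}\partial'(x)w . \]
Note that $\lambda$ is invariant under inner automorphisms of $B$. After replacing $P$ by $w^{-1}Pw$, we therefore have $\partial(m)=\lambda(m)m$ for all $m\in M$.

\emph{All elements of $P$ are now homogeneous.} Let $h\in P$ and write $h=gb$ with $g\in G$ and $b\in B^\times$. Conjugation by $g$ and by $b$ preserves $\lambda$, hence so does conjugation by $h$. As $h$ normalizes $M$, conjugation by $h$ commutes with $\partial$ on $M$, and thus on $B$. The same then holds for $b=g^{-1}h$. This means that $\partial(b)b^{-1}$ is central in $B$, so it lies in $k$. Thus $b$ is an eigenvector of $\partial$, and $h\in gn\Lambda(N_1)$ for some $n\in N$.
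\end{proof}

\begin{prop}\label{prop:conj}
Let $G$ be a countably based pro-$p$ group whose open subgroups have property {\rm (R)}. For every group basis $P$ of $\Lambda(G)$ there is $w\in\Lambda(G)$ with $\eps(w)=1$ and $w^{-1}Pw=G$.
\end{prop}

\begin{proof}
Choose open normal subgroups $G=N_0\supset N_1\supset\cdots$ with successive indices $p$ and trivial intersection. Lemma \ref{lm:step} gives $w_i\in\Lambda(N_i)$ of augmentation $1$ such that conjugation by $w_0\cdots w_{i-1}$ makes $P$ $N_i$-homogeneous. As $w_i$ maps to $1$ in $k[G/N_i]$, the product $w=w_0w_1\cdots$ converges. Its tail $w_iw_{i+1}\cdots$ is a unit of $\Lambda(N_i)$. So $w^{-1}Pw$ is $N_i$-homogeneous for all $i$.

Each of its elements therefore lies in $g\bigcap_i\Lambda(N_i)=kg$ for some $g\in G$, and equals $g$ because its augmentation is $1$. Thus $w^{-1}Pw$ is a closed subgroup of $G$. It spans a dense subspace of $\Lambda(G)$, so it is all of $G$.
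\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bases}]
After extending scalars to $k$, the given isomorphism makes $P$ a group basis of $\Lambda(G)$, where $G=G_K(p)$. By Propositions \ref{prop:R} and \ref{prop:conj} we have $w^{-1}Pw=G$ with $\eps(w)=1$. Let $w'$ arise from $w$ by raising all coefficients to the $p$-th power. This automorphism of $\Lambda(G)$ fixes $P$ and $G$ pointwise. So $w'w^{-1}$ centralizes $P$ and is a scalar. Its augmentation is $1$, hence $w'=w$ and $w\in\bF_p[[G]]$.
\end{proof}

\section{What the cochain algebra determines}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Part (ii) follows from Lemma \ref{lm:bar} and Theorem \ref{thm:bases}.

For (i), fix $0\neq b\in H^1(G_K)$ and let $L/K$ be the corresponding cyclic extension. We need the following observation. If a prime $v$ splits in $L$, then every class in $H^1(G_{K_v})$ is the restriction of a class $c\in H^1(G_K)$ with $bc=0$. Indeed, by Lemma \ref{lm:approx}(i) there is $c'\in H^1(G_L)$ which has the prescribed restriction at one prime above $v$ and vanishes at the others. Take $c=\cor c'$. Then $bc=0$ by the projection formula.

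By Lemma \ref{lm:cheb} some good prime splits in $L$. The observation gives a character $a$ which is non-zero at this prime and satisfies $ab=0$. In particular, $a$ and $b$ are linearly independent.

Assume that $C(G_K)$ is $A_3$-formal, and let $u=u_{a,b}$ be as in Lemma \ref{lm:A3}. Then
\[ u(gh)=u(g)+u(h)-a(g)b(h). \]
So $(a,b,-u)$ defines a homomorphism to the Heisenberg group over $\bF_p$, and $u$ factors through $G_K(p)$. On $U=\ker a\cap\ker b\subseteq G_K(p)$ the function $u$ is a character. It is non-zero, since its value on a commutator $[g,h]$ is $\pm(a(g)b(h)-a(h)b(g))$.

By Lemma \ref{lm:cheb} there is a good prime $v$ at which $a$ and $b$ vanish, while $u$ restricts to a non-zero unramified character. By the observation, there is a character $c$ with $bc=0$ which is ramified at $v$. The restriction of $u\cup c+a\cup u_{b,c}$ to $G_{K_v}$ is $u\cup c$. Its residue is a non-zero multiple of $u$, so it is not a coboundary. This contradicts Lemma \ref{lm:A3}. \qed

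\subsection{Proof of Corollary \ref{cor:fields}}

By Theorem \ref{thm:main}(ii) there is an isomorphism $\sigma\colon G_K(p)\to G_{K'}(p)$. For function fields in at least two variables over algebraic closures of finite fields of characteristic $\neq p$, Pop's theorem \cite{Pop} says that an isomorphism of the maximal abelian-by-central pro-$p$ Galois groups yields an isomorphism of the perfect closures. This gives (a).

For (b) we must deduce $K\cong K'$ from $\sigma$. We claim no novelty for this step. Fields with a complex prime are studied under $(\mathrm{AI})_p$ in \cite{PA}, building on a method of Takahashi. We include a short proof of the form we need. The first lemma is Neukirch's argument \cite{Ne}, applied to Demushkin subgroups of rank $2$ as in \cite{Iv} Section 3.

\begin{lm}\label{lm:loccor}
Let $\bv$ be a good prime of $K(p)$. There is a non-archimedean prime $\bw\nmid p$ of $K'(p)$ such that $\sigma(D_{\bv})\cap D_{\bw}$ is open in both $\sigma(D_{\bv})$ and $D_{\bw}$.
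\end{lm}

\begin{proof}
The group $\Delta=\sigma(D_{\bv})\cong\bZ_p\rtimes\bZ_p$ is a Demushkin group. A non-zero class in $H^2(\Delta)$ extends to an open subgroup containing $\Delta$. For each number field $L$, the maps $H^2(G_L(p))\to H^2(G_L)\to\bigoplus_wH^2(G_{L_w})$ are injective. So over the fixed field of each sufficiently small open $U\supseteq\Delta$, the class is non-zero at a finite non-empty set of primes. In the limit we find $\bw$ with $H^2(\Delta\cap D_{\bw})\neq0$.

As $\Delta$ is torsion-free, $\bw$ is non-archimedean. Then $D_{\bw}$ is free or a Demushkin group (\cite{NSW} Section 7.5). Closed subgroups of infinite index in such groups are free, so the intersection is open on both sides. If $\bw\mid p$, this open subgroup of $D_{\bw}$ would need at least three generators, whereas open subgroups of $\Delta$ need only two.
\end{proof}

Assume first that $K$ is not totally real. Let $E\subseteq\overline\bQ$ be a finite Galois extension of $\bQ$ containing $\mu_p$ and all conjugates of $K$ and $K'$. Put $\mathcal G=\Gal(E/\bQ)$ and $\Sigma=\Hom(K,E)$. The group $\mathcal G$ permutes the standard basis $(e_\tau)$ of $\Qp^\Sigma$. For $\alpha\in K^\times$ prime to $p$ put $\ell(\alpha)=\sum_\tau\log(\tau\alpha)e_\tau$, and let $V$ be the span of $\ell(\mathcal O_K^\times)$.

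By class field theory, $\Gamma=\Qp^\Sigma/V$ is dual to $\Hom(G_K(p),\bZ_p)\otimes\Qp$. We have $\dim\Gamma\geq r_2(K)+1\ge2$. The decomposition group of a finite prime $v\nmid p$ spans the line through $\ell(\pi)$, where $\pi$ generates a power of $v$. We use primed letters for $K'$. Then $\sigma$ induces an isomorphism $T\colon\Gamma\to\Gamma'$. By Lemma \ref{lm:loccor}, it maps the line of a good prime to the line of a prime $w\nmid p$.

\begin{lm}\label{lm:units}
Every complex conjugation $c\in\mathcal G$ acts trivially on every $\mathcal G$-stable subspace of $V$.
\end{lm}

\begin{proof}
The functions $g\mapsto\log(gu)$, for $u\in\mathcal O_E^\times$, span a space $\mathcal V$ of functions on $\mathcal G$. Under right translation it is a quotient of $\mathcal O_E^\times\otimes\Qp$. By Dirichlet's unit theorem, an irreducible representation $W$ occurs in it at most $\dim W^c$ times. Fix $\rho\in\Sigma$ and view a vector $(y_\tau)$ as the function $g\mapsto y_{g\rho}$. Then $V\subseteq\mathcal V$, and $\mathcal G$ acts on vectors by left translation. So a $\mathcal G$-stable subspace of $V$ generates a two-sided ideal of the group algebra contained in $\mathcal V$. Each constituent $W$ of this ideal occurs $\dim W$ times. Hence $W=W^c$.
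\end{proof}

For each prime $\mathfrak r\nmid p$ of $E$ choose a generator $\varpi_{\mathfrak r}$ of a power of $\mathfrak r$. Above a completely split rational prime, choose these generators conjugate to each other. By $(\mathrm{AI})_p$, their logarithms and those of a system of fundamental units of $E$ are algebraically independent.

Let $F$ be the field generated by the logarithms of units and the entries of a matrix lifting $T$. For a rational prime $q$ let $F_q=F(\log\varpi_{\mathfrak r}:\mathfrak r\nmid q)$. For almost all $q$, the numbers $\log\varpi_{\mathfrak q}$ with $\mathfrak q\mid q$ are algebraically independent over $F_q$. To see this, choose among the matrix entries a transcendence basis over the field of all our logarithms. The remaining entries are algebraic over this basis and finitely many logarithms, and any $q$ not involved in these will do.

Fix such a $q\neq p$ which splits completely in $E$, a prime $\mathfrak q\mid q$ of $E$, and $\rho\in\Sigma$. Put $x=(\log g\varpi_{\mathfrak q})_{g\in\mathcal G}$. The prime $\rho^{-1}\mathfrak q$ of $K$ is good. Taking $\pi=\rho^{-1}N_{E/\rho K}(\varpi_{\mathfrak q})$, we see that its line is spanned by $\sum_gx_ge_{g\rho}$. Consider the surjective linear map
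\[ f\colon\Qp^{\mathcal G}\to\Gamma',\qquad f(y)=T\Big(\sum_gy_ge_{g\rho}\Big), \]
which is defined over $F$. Then $f(x)$ lies on the line of a prime $w\nmid p$ of $K'$.

If $w\nmid q$, this line is defined over $F_q$. By algebraic independence it would contain $f(y)$ for all $y$, contrary to $\dim\Gamma'\geq2$. So $w=\rho'^{-1}\mathfrak q$ for some $\rho'\in\Sigma'$. With $f'(y)=\sum_gy_ge_{g\rho'}\in\Gamma'$ we get $f(x)\wedge f'(x)=0$, and hence $f(y)\wedge f'(y)=0$ identically. The coordinates of $f'$ in a basis of $\Gamma'$ are at least two pairwise coprime linear forms. It follows that $f$ is a non-zero constant multiple of $f'$. Thus, for all $g,h\in\mathcal G$,
\begin{equation}\label{eq:same}
e_{gh\rho}-e_{g\rho}\in V\iff e_{gh\rho'}-e_{g\rho'}\in V'.
\end{equation}

Suppose $h\rho'=\rho'$. By \eqref{eq:same} and Lemma \ref{lm:units}, all complex conjugations fix $e_{h\rho}-e_\rho$. One of them moves $\rho$, so $h\rho=\rho$. Therefore $\rho K\subseteq\rho'K'$. In particular $K'$ is not totally real, and the same argument gives the opposite inclusion.

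Finally, let $p=2$ and let $K$ be totally real. Then $K'$ is totally real too, since otherwise the case just treated would give $K'\cong K$. Under $\sigma$, the field $K(\sqrt{-1})$ corresponds to a quadratic extension $L'$ of $K'$, and by that case $K(\sqrt{-1})\cong L'$. Passing to the maximal totally real subfields, we obtain $K\cong K'$. \qed

\end{document}
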